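\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
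\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\title[Virtual cycles for derived objects on surfaces]{Virtual fundamental cycles for Bridgeland stable objects on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Bridgeland stable object $E$ on a smooth projective surface $S$ may have $\Ext^3(E,E)\ne0$, in which case the obstruction theory of its moduli space is not perfect. We determine the volumes at which this happens. The moduli stacks of $\sigma_{B,\omega}$-semistable objects are quasi-smooth for all $B$ and all Chern characters if and only if $4\omega^2$ exceeds the canonical volume of $S$. In particular, virtual fundamental cycles always exist when $S$ is not of general type. Below this threshold, we show that even a semi-perfect obstruction theory of the expected kind can fail to exist. Above it, we prove that a holomorphic $2$-form localizes wall crossing: the K-theoretic virtual invariants depend only on the degrees of one divisor class on the components of a canonical curve. As an application, we compute virtual signed Euler characteristics of moduli spaces of rank one objects.
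\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Enumerative invariants of a singular moduli space are defined by integration against the virtual fundamental class of Li-Tian \cite{LiTi} and Behrend-Fantechi \cite{BeFa}. They are computed by techniques such as the torus localization \cite{GrPa} and the cosection localization \cite{KLc}. All of this starts from a perfect obstruction theory. For stable sheaves on a surface there is always one, because $\Ext^i(E,E)=0$ for $i>2$.

For derived category objects, the existence of a perfect obstruction theory is a real issue. This led Chang and Li \cite{CLs} to semi-perfect obstruction theories, which need only be given locally, and Kiem \cite{Kiem} extended both localization theorems to them. These works remove the global difficulty. A local difficulty remains, and it appears already on a surface $S$. A Bridgeland stable object $E$ has two cohomology sheaves, and Serre duality gives
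\[
\Ext^3(E,E)^\vee\cong\Hom\big(h^0(E),h^{-1}(E)\otimes K_S\big).
\]
This vanishes when $K_S$ is trivial, and Li-Zhao \cite{LiZh} proved that the moduli spaces are even smooth for certain stability conditions on Poisson surfaces. When $K_S$ is positive, there is no evident reason for it to vanish. Yet this is the case in which virtual classes are most needed. Our aim is to decide when these moduli spaces have virtual fundamental classes, on an arbitrary surface, and to localize the resulting invariants.

\medskip

Let $\sigma_{B,\omega}$ be the stability condition attached to a real divisor class $B$ and a real ample class $\omega$. Let $\vol(S)$ be the canonical volume, that is, $K^2$ of the minimal model if $S$ is of general type and $0$ otherwise. We prove (cf. Theorem \ref{main}) that if
\begin{equation}\label{thr}
4\,\omega^2>\vol(S),
\end{equation}
then $\Ext^3(E,F)=0$ for all $\sigma_{B,\omega}$-semistable objects $E,F$ of the same phase. Hence all the moduli spaces of stable objects have perfect obstruction theories and virtual fundamental classes. Condition \eqref{thr} does not involve the Chern character, the class $B$ or the direction of $\omega$. It holds automatically unless $S$ is of general type.

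The threshold is sharp for every surface of general type and every direction of $\omega$ (cf. Theorem \ref{sharp}). If $4\omega^2<\vol(S)$, there is a moduli space of stable objects which has no semi-perfect obstruction theory of the expected dimension when $p_g=0$, and none with obstruction spaces $\Ext^2(E,E)$ when $p_g>0$.

Now suppose that $S$ has a nonzero holomorphic $2$-form $\theta$. For a class $v$ of positive rank, the moduli stack is determined by a single real divisor class, the \emph{center} defined in \S\ref{sec3}. As the center moves, the stack changes along walls. We prove (cf. Theorem \ref{wall}) that, above the threshold, its K-theoretic virtual invariants depend only on the degrees of the center on the components of the zero divisor of $\theta$. Strictly semistable objects are allowed. If this divisor is irreducible, just one parameter is left, whatever the Picard number of $S$.

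As an application, we consider the virtual signed Euler characteristic (cf. \cite{FaGo,JiTh}). For a surface of general type with an irreducible canonical divisor, we show that it agrees with that of the Gieseker moduli space when the remaining parameter is sufficiently negative. In rank one this gives a closed formula, and proves that the moduli stacks are nonempty (cf. Theorem \ref{appl}).

Several of the ideas have precedents. Moving a stable object along its numerical wall is a standard device (cf. \cite{Maci,LiZh}). Changes of polarization were studied through Bridgeland stability in \cite{BeMa}, and the principle behind Lemma \ref{path} underlies \cite{CLi}. What produces the canonical volume is to use the resulting slope bounds for all polarizations at once. For Gieseker stability and $p_g>0$, the vanishing of wall crossing terms is due to Mochizuki \cite{Moch} (see also \cite{Joyc}), and localization to a canonical curve appears in \cite{ChKi}. Our wall crossing argument uses the non-abelian localization of Halpern-Leistner \cite{HL2}, which was applied to wall crossing in \cite{KaMo}.

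Our results are limited to surfaces. We do not construct any substitute for the virtual class below the threshold, nor do we compute the jumps caused by sheaves on the canonical curve.

\medskip

The paper is organized as follows. In \S\ref{sec2}, we collect the necessary facts on obstruction theories and stability conditions. In \S\ref{sec3}, we construct the virtual cycles, and in \S\ref{sec4}, we show that the threshold is sharp. In \S\ref{sec5}, we localize wall crossing to the canonical curve. In \S\ref{sec6}, we apply this to virtual signed Euler characteristics.

\medskip

We work over $\CC$. Throughout, $S$ is a smooth connected projective surface with canonical class $K$. The cohomology sheaves of a complex $E$ are denoted by $h^i(E)$.

\section{Obstruction theories and stability conditions}\label{sec2}

\subsection{Semi-perfect obstruction theory}\label{S2.1}
In this subsection, we recall the two notions of obstruction theory that we use.

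\begin{defi}\cite{BeFa,CLs}
A \emph{perfect obstruction theory} on a Deligne-Mumford stack $X$ is a morphism $\phi:\mathbb{E}\to\mathbb{L}_X$ to the truncated cotangent complex, where $\mathbb{E}$ is perfect of amplitude $[-1,0]$, $h^0(\phi)$ is bijective and $h^{-1}(\phi)$ is surjective. A \emph{semi-perfect obstruction theory} is a collection of perfect obstruction theories $\mathbb{E}_\alpha$ on the members of an \'etale cover, together with a gluing of the sheaves $h^1(\mathbb{E}_\alpha^\vee)$ to a sheaf $Ob_X$ that respects obstruction classes.
\end{defi}

The rank of $\mathbb{E}_\alpha$ is the \emph{virtual dimension}. It is locally constant, and at a closed point $x$ it equals
\begin{equation}\label{vd}
\dim T_xX-\dim Ob_X|_x .
\end{equation}
A derived stack is \emph{quasi-smooth} if its tangent complex is perfect and has no cohomology in degrees $\ge2$ at any point. We call $H^1$ of the tangent complex at a point the \emph{obstruction space}.

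\subsection{Stability conditions on surfaces}\label{S2.2}
Let $N(S)$ be the numerical Grothendieck group. For a real divisor class $B$, we write $\ch^B=e^{-B}\ch$. For a nonzero torsion-free sheaf $G$ and a real divisor class $H$, let
\[
\mu_{H,B}(G)=\frac{H\cdot\ch_1^B(G)}{\rk G}.
\]
For a real ample class $\omega$, let $\cA_{B,\omega}\subset D^b(S)$ consist of the complexes $E$ such that
\begin{enumerate}
\item $h^i(E)=0$ for $i\ne-1,0$,
\item $h^{-1}(E)$ is torsion-free and its nonzero subsheaves have $\mu_{\omega,B}\le0$,
\item the nonzero torsion-free quotients of $h^0(E)$ have $\mu_{\omega,B}>0$.
\end{enumerate}
With the central charge
\[
Z_{B,\omega}=-\ch_2^B+\frac{\omega^2}{2}\rk+\sqrt{-1}\;\omega\cdot\ch_1^B,
\]
this is the heart of a stability condition $\sigma_{B,\omega}$, which has the support property and depends continuously on $(B,\omega)$ (cf. \cite{Bri2,ArBe} and \cite[Theorem 6.10]{MaSc}). For a stability condition $\sigma$, the semistable objects of phase $\varphi$ form an abelian category $\cP_\sigma(\varphi)$ whose simple objects are the stable ones \cite{Bri1}. We will use the following standard facts.

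\begin{enumerate}
\item[(S1)] (\cite[\S9]{Bri2}, \cite[\S3]{BaMa}) Semistability of an object is a closed condition on $\sigma$. Fix $\sigma_0$ and a class $v\in N(S)$ of phase $\varphi\in(0,1)$. Then only finitely many classes occur as subobjects, in $\cP_{\sigma_0}(\varphi)$, of objects of class $v$. If $\sigma$ is close enough to $\sigma_0$ and has central charge $Z$, then the $\sigma$-semistable objects of class $v$ in the heart of $\sigma$ are the objects $E\in\cP_{\sigma_0}(\varphi)$ of class $v$ with $\arg Z(A)\le\arg Z(E)$ for all proper nonzero subobjects $A$ in $\cP_{\sigma_0}(\varphi)$. Such an $E$ is $\sigma$-stable if all these inequalities are strict.
\item[(S2)] (\cite[\S3]{ArBe}, \cite[\S3]{BMS}) Let $L$ be a line bundle and $\omega$ be a rational ample class. If $c_1(L)-B=\omega$, then $L$ is $\sigma_{B,\omega}$-stable. If $c_1(L)-B=-\omega$, then $L[1]$ is $\sigma_{B,\omega}$-stable.
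\item[(S3)] (\cite[\S14]{Bri2}, \cite{LoQi,Maci}) Let $v$ have positive rank, let $H$ be an ample divisor and let $B=K/2-tH$ with $H\cdot\ch_1^B(v)>0$. For $s\gg0$, the $\sigma_{B,sH}$-semistable objects of class $v$ in the heart are the $H$-Gieseker semistable sheaves.
\end{enumerate}

\subsection{Moduli of semistable objects}\label{S2.3}
Let $\bM$ be the derived stack of perfect complexes on $S$ \cite{ToVa}. Its tangent complex at $E$ is $R\Hom(E,E)[1]$. Let $\bPic$ be the derived Picard stack, whose tangent complex is the constant complex $R\Gamma(\sO_S)[1]$. By \cite[\S3]{STV}, there is a determinant morphism $\det:\bM\to\bPic$ whose differential is the trace.

For $\sigma=\sigma_{B,\omega}$, the semistable objects of class $v$ in the heart form an open substack $\bM_\sigma(v)\subset\bM$. Its truncation is of finite type, has affine diagonal and has a proper good moduli space (cf. \cite{Toda,PiTo} and \cite[\S7]{AHLH}). Morphisms from $B\mathbb{G}_m$ and $[\mathbb{A}^1/\mathbb{G}_m]$ to it correspond to $\ZZ$-graded and $\ZZ$-filtered objects of $\cP_\sigma(\varphi)$ respectively. The stable objects form an open substack, whose truncation is a $\mathbb{G}_m$-gerbe over an algebraic space $M_\sigma(v)$. This space is proper if there are no strictly semistable objects. We let $M_\sigma(v,L)$ be the closed subspace of objects with determinant $L$.

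\section{Virtual fundamental cycles above the threshold}\label{sec3}

In this section, we prove the following existence theorem.

\begin{theo}\label{main}
Let $\sigma=\sigma_{B,\omega}$ and $\varphi\in(0,1]$. Suppose that
\begin{equation}\label{thr2}
4\,\omega^2>\vol(S)\sin^2(\pi\varphi).
\end{equation}
Then $\Ext^i(E,F)=0$ for all $E,F\in\cP_\sigma(\varphi)$ and $i\ge3$. Consequently, for every class $v$ of phase $\varphi$,
\begin{enumerate}
\item the derived stack $\bM_\sigma(v)$ is quasi-smooth;
\item $M_\sigma(v)$ has a perfect obstruction theory with obstruction spaces $\Ext^2(E,E)$, and a virtual fundamental class of dimension $1-\chi(v,v)$;
\item if $\rk v\ne0$, then $M_\sigma(v,L)$ has a perfect obstruction theory whose obstruction spaces are the trace-free parts $\Ext^2(E,E)_0$, and a virtual fundamental class of dimension $\chi(\sO_S)-\chi(v,v)$.
\end{enumerate}
\end{theo}

The proof rests on the fact that one category $\cP_\sigma(\varphi)$ is shared by many stability conditions.

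\begin{lemm}\label{path}
Let $\tau_t$, $t\in[0,1]$, be a continuous family of stability conditions whose central charges $Z_t$ have the same real part. Then $\cP_{\tau_t}(1/2)$ is independent of $t$.
\end{lemm}

\begin{proof}
It suffices to compare $\tau_s$ and $\tau_t$ when their slicings are at distance less than $1/8$. Let $0\ne E\in\cP_{\tau_s}(1/2)$. Its Harder-Narasimhan factors for $\tau_t$ have phases in $(3/8,5/8)$. Let $A$ be the first factor and $A\to E\to A'$ be the corresponding triangle. The $\tau_s$-phases of $A$ and $A'$ lie in $(1/4,3/4)$, so $A$ is a subobject of $E$ in the heart of $\tau_s$. Therefore $\re Z_t(A)=\re Z_s(A)\ge0$. Hence $A$, and with it every factor, has $\tau_t$-phase at most $1/2$. Since $\re Z_t(E)=0$, all these phases equal $1/2$.
\end{proof}

For a real divisor class $B$ and $\rho>0$, let
\[
R_{B,\rho}=-\ch_2^B+\frac{\rho^2}{2}\rk:N(S)\lra\RR .
\]

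\begin{lemm}\label{center}
Fix $B$ and $\rho$. For $\varphi\in(0,1)$ and an ample class $\omega$ with $\omega^2=\rho^2\sin^2(\pi\varphi)$, let $\sigma=\sigma_{B+\cot(\pi\varphi)\omega,\,\omega}$. Then the category $\cP_\sigma(\varphi)$ does not depend on $(\omega,\varphi)$.
\end{lemm}

\begin{proof}
Put $c=\cot(\pi\varphi)$ and $Z=Z_{B+c\omega,\omega}$. We have
\begin{align*}
\re Z&=-\ch_2^B+c\,\omega\cdot\ch_1^B+\tfrac12(1-c^2)\,\omega^2\rk,\\
\im Z&=\omega\cdot\ch_1^B-c\,\omega^2\rk .
\end{align*}
Since $(1+c^2)\omega^2=\rho^2$, this gives $\re Z-c\im Z=R_{B,\rho}$. The shear $x+\sqrt{-1}\,y\mapsto(x-cy)+\sqrt{-1}\,y$ therefore turns $\sigma$ into a stability condition $\tau$ whose central charge has real part $R_{B,\rho}$, and $\cP_\tau(1/2)=\cP_\sigma(\varphi)$. The pairs $(\omega,\varphi)$ form a path connected space, namely the product of the space of ample rays with $(0,1)$. So Lemma \ref{path} applies.
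\end{proof}

\begin{defi}
We denote the category in Lemma \ref{center} by $\cP_{B,\rho}$, and call $B$ its \emph{center} and $\rho$ its \emph{radius}.
\end{defi}

Thus $R_{B,\rho}$ vanishes on $\cP_{B,\rho}$, and for all $B$, $\omega$ and $\varphi\in(0,1)$, we have
\begin{equation}\label{conv}
\cP_{\sigma_{B,\omega}}(\varphi)=\cP_{B-\cot(\pi\varphi)\omega,\;\rho},\qquad\rho^2=\frac{\omega^2}{\sin^2(\pi\varphi)} .
\end{equation}
No polarization is distinguished in $\cP_{B,\rho}$. So its objects obey slope bounds in every nef direction.

\begin{prop}\label{slope}
Let $E\in\cP_{B,\rho}$ and let $H$ be any nef real class. If $G$ is a nonzero torsion-free quotient of $h^0(E)$ and $G'$ is a nonzero subsheaf of $h^{-1}(E)$, then
\[
\mu_{H,B}(G)\ge\rho\sqrt{H^2}\quad\text{and}\quad\mu_{H,B}(G')\le-\rho\sqrt{H^2}.
\]
\end{prop}

\begin{proof}
By continuity and homogeneity, we may assume that $H$ is ample with $H^2=1$. Let $\omega=\rho\sin(\pi\varphi)H$. By Lemma \ref{center}, $E$ lies in $\cA_{B+\rho\cos(\pi\varphi)H,\,\omega}$ for every $\varphi\in(0,1)$. Hence
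\[
\mu_{H,B}(G')\le\rho\cos(\pi\varphi)<\mu_{H,B}(G).
\]
Now let $\varphi$ tend to $1$ and to $0$.
\end{proof}

\begin{lemm}\label{volume}
Let $\rho>0$. If $K\cdot H\ge2\rho\sqrt{H^2}$ for all nef classes $H$, then $\vol(S)\ge4\rho^2$.
\end{lemm}

\begin{proof}
A surface of Kodaira dimension $-\infty$ has a nef class with $K\cdot H<0$, namely a fiber of a ruling or the pullback of a line. So $S$ has a minimal model $f:S\to S_0$ whose canonical class $K_0$ is nef. Let $A$ be ample on $S_0$, and take $H=f^*(K_0+\epsilon A)$ with $\epsilon>0$. The hypothesis reads
\[
K_0^2+\epsilon K_0\cdot A\ \ge\ 2\rho\sqrt{K_0^2+2\epsilon K_0\cdot A+\epsilon^2A^2}.
\]
If $K_0^2=0$, this fails for small $\epsilon$, whether or not $K_0\cdot A=0$. Hence $K_0^2>0$, and letting $\epsilon\to0$ gives $K_0^2\ge4\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Serre duality, $\Ext^i(E,F)^\vee=\Ext^{2-i}(F,E\otimes K)$. Both complexes have cohomology in degrees $-1$ and $0$ only. So this group vanishes for $i\ge4$, and
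\begin{equation}\label{ext3}
\Ext^3(E,F)^\vee=\Hom\big(h^0(F),h^{-1}(E)\otimes K\big).
\end{equation}
If $\varphi=1$, then $h^0(F)$ is a torsion sheaf and \eqref{ext3} vanishes.

Let $\varphi<1$, and let $B_0$ and $\rho$ be the center and radius in \eqref{conv}. Suppose that \eqref{ext3} contains a nonzero homomorphism, with image $G$. Then $G$ is a torsion-free quotient of $h^0(F)$, and $G\otimes K^{-1}$ is a subsheaf of $h^{-1}(E)$. By Proposition \ref{slope},
\[
K\cdot H=\mu_{H,B_0}(G)-\mu_{H,B_0}(G\otimes K^{-1})\ge2\rho\sqrt{H^2}
\]
for every nef $H$. Lemma \ref{volume} gives $\vol(S)\ge4\rho^2$, contrary to \eqref{thr2}. This proves the vanishing, and hence (1).

Removing the scalar automorphisms from the stable locus of $\bM_\sigma(v)$ gives a derived enhancement of $M_\sigma(v)$. Its tangent complex at $E$ has cohomology $\Ext^1(E,E)$ in degree $0$, $\Ext^2(E,E)$ in degree $1$, and no other. If $\rk v\ne0$, the trace splits, and fixing the determinant replaces both groups by their trace-free parts. A quasi-smooth enhancement induces a perfect obstruction theory by \cite[\S1]{STV} (see \cite{HuTh} for a classical construction). This proves (2) and (3).
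\end{proof}

\section{Non-existence below the threshold}\label{sec4}

In this section, $S$ is of general type. We show that \eqref{thr} cannot be weakened, even if we allow semi-perfect obstruction theories.

\begin{theo}\label{sharp}
Let $\omega$ be a real ample class.
\begin{enumerate}
\item If $4\omega^2\le\vol(S)$, then $\bM_{\sigma_{B,\omega}}(v)$ is not quasi-smooth for some $B$ and $v$.
\item If $4\omega^2<\vol(S)$ and $p_g=0$, then for some $B$ and $v$, the space $M_{\sigma_{B,\omega}}(v)$ has no semi-perfect obstruction theory of virtual dimension $1-\chi(v,v)$.
\item If $4\omega^2<\vol(S)$ and $p_g>0$, then for some $B$ and $v$, the space $M_{\sigma_{B,\omega}}(v)$ has no semi-perfect obstruction theory with $Ob|_E\cong\Ext^2(E,E)$ for all closed points $E$.
\end{enumerate}
\end{theo}

Let $P$ be the pullback of the canonical class of the minimal model. Then $P$ is nef, $K\cdot P=P^2=\vol(S)>0$ and $h^0(K-P)=1$. By the Hodge index theorem,
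\begin{equation}\label{hodge}
C^2<0\quad\text{for every nonzero effective divisor $C$ with }P\cdot C=0 .
\end{equation}
We work with the center, radius and class
\[
B_0=P/2,\qquad\rho_0=\tfrac12\sqrt{P^2},\qquad v=[\sO_S(P)]-[\sO_S].
\]

\begin{lemm}\label{simple}
The objects $\sO_S(P)$ and $\sO_S[1]$ are simple objects of $\cP_{B_0,\rho_0}$.
\end{lemm}

\begin{proof}
Choose rational ample classes $a_n\to P/2$ and put $\rho_n=\sqrt{a_n^2}$. By (S2) and \eqref{conv}, $\sO_S(P)\in\cP_{P-a_n,\rho_n}$ and $\sO_S[1]\in\cP_{a_n,\rho_n}$. Fix an ample $H$ with $H^2=1$. Then $\cP_{B,\rho}=\cP_{\sigma_{B,\rho H}}(1/2)$ for all $B$ and $\rho$. Since semistability is closed, both objects lie in $\cP_{B_0,\rho_0}$.

For $A\in\cP_{B_0,\rho_0}$, let $n(A)=\rk h^0(A)+\rk h^{-1}(A)$, and let $T_A$ be the torsion subsheaf of $h^0(A)$. Proposition \ref{slope} with $H=P$ gives
\begin{equation}\label{mass}
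P\cdot\ch_1^{B_0}(A)\ge\tfrac12P^2\,n(A)+P\cdot c_1(T_A).
\end{equation}
Let $E$ be one of our two objects, and suppose that $0\to A\to E\to A'\to0$ is exact in $\cP_{B_0,\rho_0}$ with $A,A'\ne0$. Since $P\cdot\ch_1^{B_0}(E)=P^2/2$ and $\rk E=\pm1$, \eqref{mass} forces
\[
n(A)+n(A')=1,\qquad P\cdot c_1(T_A)=P\cdot c_1(T_{A'})=0 .
\]

If $E=\sO_S(P)$, it follows that $A$ and $A'$ are sheaves and that $A=I_W(P-C)$. Here $W$ is a finite subscheme and $C$ is an effective divisor with $P\cdot C=0$, and they are not both empty. By \eqref{hodge},
\[
R_{B_0,\rho_0}(A')=\tfrac12C^2-\mathrm{length}(W)<0,
\]
a contradiction.

If $E=\sO_S[1]$, then $h^0(A')=0$. So $A'=G[1]$ for a torsion-free sheaf $G$ of rank one, and $A$ is a torsion sheaf with $0\to\sO_S\to G\to A\to0$ exact. Then $G=I_W(C)$ for a nonzero effective divisor $C$ with $P\cdot C=0$. Hence
\[
R_{B_0,\rho_0}(A)=-\tfrac12C^2+\mathrm{length}(W)>0,
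\]
again a contradiction.
\end{proof}

Since $P$ is nef and big, $H^i(\sO_S(-P))=0$ for $i<2$. So
\begin{equation}\label{h2}
\dim H^2(\sO_S(-P))=\chi(\sO_S)+P^2>0 .
\end{equation}
A nonzero class $e\in H^2(\sO_S(-P))$ defines a non-split extension
\begin{equation}\label{Ee}
\sO_S[1]\lra E_e\lra\sO_S(P)
\end{equation}
of class $v$. By \eqref{ext3},
\begin{equation}\label{bad}
\Ext^3(E_e,E_e)^\vee=H^0(\sO_S(K-P))=\CC .
\end{equation}

\begin{lemm}\label{stable}
If $4\omega^2<\vol(S)$, there is a class $B$ such that every $E_e$ with $e\ne0$ is $\sigma_{B,\omega}$-stable.
\end{lemm}

\begin{proof}
By Lemma \ref{simple}, $\sO_S[1]$ is the only proper nonzero subobject of $E_e$ in $\cP_{B_0,\rho_0}$. For $\rho<\rho_0$, we have
\[
R_{B_0,\rho}(E_e)=0,\qquad R_{B_0,\rho}(\sO_S[1])=\tfrac12(\rho_0^2-\rho^2)>0 .
\]
By (S1), all the $E_e$ are simple objects of $\cP_{B_0,\rho}$ when $\rho<\rho_0$ is close to $\rho_0$. Choose such a $\rho$ with $\rho^2\ge\omega^2$, and then $\varphi$ with $\omega^2=\rho^2\sin^2(\pi\varphi)$. By Lemma \ref{center}, $B=B_0+\cot(\pi\varphi)\omega$ has the required property.
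\end{proof}

The next lemma uses an elementary modification, as in \cite{ArBe}.

\begin{lemm}\label{limit}
If $p_g>0$, there are a smooth pointed curve $0\in T$ and a perfect complex $\cE$ on $S\times T$ such that $\cE_t$ is a sheaf for $t\ne0$ and $\cE_0\cong E_e$ for some $e\ne0$.
\end{lemm}

\begin{proof}
Choose $C\in|P|$ and let $F=\sO_C(P)$, so that there is a triangle $\sO_S(P)\to F\to\sO_S[1]$. Consider the exact sequence
\[
H^1(\sO_C)\xrightarrow{\ \partial\ }H^2(\sO_S(-P))\lra H^2(\sO_S).
\]
The number \eqref{h2} equals $h^0(2P)$. It is at least $2$ and at least $2p_g-1$, hence greater than $p_g$. So there is a class $\xi\in H^1(\sO_C)$ with $\partial\xi\ne0$.

The Picard stack of $C$ is smooth. So there is a deformation of $\sO_C$ as a line bundle on $C$, over a smooth affine pointed curve $T$, with tangent vector $\xi$. Twisting by $P$ gives a flat family $\cF$ on $S\times T$ with $\cF_0=F$. We may assume that $0\in T$ is cut out by a function $z$. Let $j:S\to S\times T$ be the inclusion of the central fiber, and define $\cE$ by the triangle
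\[
\cE\lra\cF\lra j_*\sO_S[1],
\]
whose second arrow factors through $j_*F$. Then $\cE_t=\cF_t$ for $t\ne0$.

By the octahedral axiom, there is also a triangle $\cF\to\cE\to j_*\sO_S(P)$, and multiplication by $z$ on $\cE$ factors as $\cE\to\cF\to\cE$. Taking cones and pushing forward to $S$, we get a triangle $\sO_S[1]\to\cE_0\to\sO_S(P)$. Up to sign, its extension class is the composition
\[
\sO_S(P)\lra F\xrightarrow{\ \kappa\ }F[1]\lra\sO_S[2],
\]
where $\kappa$ is the class of the extension $\cF/z^2\cF$ of $F$ by $F$. The first two arrows compose to $\xi\in H^1(\sO_C)=\Ext^1(\sO_S(P),F)$, so the whole composition is $\partial\xi\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $4\omega^2=\vol(S)$, then $\sO_S(P)\oplus\sO_S[1]$ is $\sigma_{B_0,\omega}$-semistable by Lemma \ref{simple}, and it has nonzero $\Ext^3$ by \eqref{ext3}. If $4\omega^2<\vol(S)$, take $B$ as in Lemma \ref{stable} and use \eqref{bad}. This proves (1). For (2) and (3), we keep this $B$ and let $M=M_{\sigma_{B,\omega}}(v)$. For $E\in M$, we have $T_EM=\Ext^1(E,E)$ and
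\begin{equation}\label{euler}
\dim\Ext^1(E,E)-\dim\Ext^2(E,E)=1-\chi(v,v)-\dim\Ext^3(E,E).
\end{equation}

Suppose $p_g=0$. Then $H^1(\sO_S)=0$ because $\chi(\sO_S)>0$. By \eqref{Ee}, the complex $R\Hom(E_e,E_e)$ is an iterated extension of
\[
R\Gamma(\sO_S(-P))[1],\qquad R\Gamma(\sO_S)^{\oplus2},\qquad R\Gamma(\sO_S(P))[-1].
\]
These are concentrated in degrees $1$, $0$ and $3$ respectively. So $\Ext^2(E_e,E_e)=0$, and $\dim T_{E_e}M=-\chi(v,v)$ by \eqref{bad} and \eqref{euler}. By \eqref{vd}, any semi-perfect obstruction theory has virtual dimension at most $-\chi(v,v)$ at $E_e$. This proves (2).

Suppose $p_g>0$. Since stability is open in families, Lemma \ref{limit} gives a morphism $T\to M$ after shrinking $T$. Along it, $\Ext^3(\cE_t,\cE_t)$ has dimension one for $t=0$ and vanishes for $t\ne0$. So \eqref{euler} is not locally constant on $M$, whereas \eqref{vd} is. This proves (3).
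\end{proof}

\section{Cosection localization of wall crossing}\label{sec5}

In this section, we fix a nonzero $\theta\in H^0(S,K)$ and let $C_1,\dots,C_m$ be the irreducible components of its zero divisor. We show that wall crossing is caused only by sheaves supported on these curves.

\subsection{The statement}\label{S5.1}
Fix a class $v$ of rank $r>0$ with $\Delta=c_1(v)^2-2r\ch_2(v)\ge0$, and a line bundle $L$ of class $c_1(v)$. Given a center $B$, the equation $R_{B,\rho}(v)=0$ determines the radius:
\[
\rho_B^2=\frac{2\ch_2^B(v)}{r}=\Big(\frac{c_1(v)}{r}-B\Big)^2-\frac{\Delta}{r^2}.
\]
Let $U(v)$ be the set of real classes $B$ such that $c_1(v)/r-B$ has positive degree on ample classes and $4\rho_B^2>\vol(S)$. By the Hodge index theorem, $U(v)$ is convex.

For $B\in U(v)$, let $\bM_B\subset\bM$ be the stack of objects of class $v$ in $\cP_{B,\rho_B}$. By \eqref{conv} and Proposition \ref{slope}, every nonempty $\bM_\sigma(v)$ to which Theorem \ref{main} applies is of this form. We fix the determinant, keeping the scalar automorphisms, by setting
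\[
\bX_B=\bM_B\times_{\bPic}B\mathbb{G}_m,
\]
where $B\mathbb{G}_m\to\bPic$ classifies $L$. The tangent complex of $\bX_B$ at $E$ is $\CC[1]\oplus R\Hom(E,E)_0[1]$, so $\bX_B$ is quasi-smooth by Theorem \ref{main}. Its truncation is closed in that of $\bM_B$, and hence has a proper good moduli space. Therefore, for any perfect complex $\cF$ on $\bM$, we have a well defined integer
\[
\chi(\bX_B,\cF)=\sum_i(-1)^i\dim H^i(\bX_B,\cF).
\]
When there are no strictly semistable objects and the scalars act trivially on $\cF$, it is the virtual holomorphic Euler characteristic of \cite{FaGo} for the obstruction theory in Theorem \ref{main} (3).

\begin{theo}\label{wall}
Let $B,B'\in U(v)$ be rational classes with $B\cdot C_j=B'\cdot C_j$ for all $j$. Then for every perfect complex $\cF$ on $\bM$,
\[
\chi(\bX_B,\cF)=\chi(\bX_{B'},\cF).
\]
\end{theo}

We will use the following theorem. It combines the intrinsic GIT stratification of \cite{HL1} (see also \cite{IbNu}) with the non-abelian virtual localization formula of \cite{HL2}. A \emph{graded point} of a stack is a morphism from $B\mathbb{G}_m$.

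\begin{theo}\label{HL}\cite{HL1,HL2,IbNu}
Let $\bX$ be a quasi-smooth derived stack whose truncation is of finite type, has affine diagonal and has a proper good moduli space. Fix a line bundle $\cL$ and a rational quadratic norm on graded points. Then $\bX$ has a finite $\Theta$-stratification whose open stratum is the $\cL$-semistable locus $\bX^{ss}$. The centers $\bZ_\alpha$ of the other strata satisfy the following.
\begin{enumerate}
\item Each $\bZ_\alpha$ is open in the derived stack of graded points of $\bX$. Its tangent complex is the weight zero part of that of $\bX$, and its truncation has a proper good moduli space.
\item The weight of $\cL$ on $\bZ_\alpha$ is nonzero.
\item For any perfect complex $\cF$ on $\bX$, there are perfect complexes $\cF_\alpha$ on $\bZ_\alpha$ such that
\[
\chi(\bX,\cF)=\chi(\bX^{ss},\cF)+\sum_\alpha\chi(\bZ_\alpha,\cF_\alpha).
\]
\end{enumerate}
\end{theo}

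\subsection{The cosection}\label{S5.2}
By Serre duality, we regard $\theta$ as a linear form on $H^2(\sO_S)$. For an object $E$, we then have the cosection
\begin{equation}\label{cos}
\theta\circ\tr:\Ext^2(E,E)\lra\CC .
\end{equation}

\begin{lemm}\label{zero}
Let $E\in\cA_{B,\omega}$. If \eqref{cos} vanishes, then $E$ is a sheaf supported on $\bigcup_jC_j$.
\end{lemm}

\begin{proof}
The functional \eqref{cos} is Serre dual to $\mathrm{id}_E\otimes\theta:E\to E\otimes K$. If it vanishes, $\theta$ annihilates both cohomology sheaves of $E$. As $h^{-1}(E)$ is torsion-free, it is zero.
\end{proof}

The next lemma is a K-theoretic version, for stacks, of the vanishing theorem of \cite{KLc} for a surjective cosection.

\begin{lemm}\label{vanish}
Let $\bZ$ be a quasi-smooth derived stack whose truncation is of finite type and has a proper good moduli space. Let $g:\bZ\to\bPic$ be a morphism. Suppose that at every point, the induced map from the obstruction space of $\bZ$ to $H^2(\sO_S)$ has nonzero composition with $\theta$. Then $\chi(\bZ,\cF)=0$ for every perfect complex $\cF$.
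\end{lemm}

\begin{proof}
We first lift $\theta$ to a function of degree $-1$ on $\bPic$. By translation, it suffices to do so on the identity component. This is quasi-smooth, with smooth truncation $\mathrm{Pic}^0(S)\times B\mathbb{G}_m$ and constant obstruction bundle $H^2(\sO_S)$. So its structure sheaf has $h^{-k}=\Lambda^kH^0(K)\otimes\sO$. The squaring map of $\bPic$ acts on $H^i(h^{-k})$ as multiplication by $2^{i+k}$, and commutes with the differentials of the hypercohomology spectral sequence. Hence the differentials $H^0(h^{-1})\to H^k(h^{-k})$, $k\ge2$, vanish, and $\theta$ lifts to $H^{-1}(\bPic,\sO)$.

Pulling the lift back by $g$, we get a morphism $\bZ\to\Spec\CC[\varepsilon]$, where $\deg\varepsilon=-1$. By hypothesis, it is surjective on obstruction spaces. So its fiber $\imath:\bZ'\to\bZ$ is quasi-smooth, and $\chi(\bZ',\imath^*\cF)$ is finite. The triangle $\CC[1]\to\CC[\varepsilon]\to\CC$ of $\CC[\varepsilon]$-modules pulls back to a triangle
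\[
\imath_*\sO_{\bZ'}[1]\lra\sO_{\bZ}\lra\imath_*\sO_{\bZ'} .
\]
Tensoring with $\cF$ and taking Euler characteristics proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wall}]
Let $B_t=(1-t)B+tB'$ for $0\le t\le1$, and write $\bX_t$, $\cP_t$ and $R_t$ for the stack, category and functional attached to $(B_t,\rho_{B_t})$. By the formula for $\rho_{B_t}$, we have
\[
R_t(u)=-\ch_2(u)+B_t\cdot c_1(u)+\frac{\rk u}{r}\big(\ch_2(v)-B_t\cdot c_1(v)\big).
\]
So $R_t=R_0+t\lambda$, where $R_0$ and
\[
\lambda(u)=(B'-B)\cdot\Big(c_1(u)-\frac{\rk u}{r}\,c_1(v)\Big)
\]
are rational. Note that $\lambda(v)=0$. By hypothesis, $\lambda$ also vanishes on every sheaf supported on $\bigcup_jC_j$.

We show that $\chi(\bX_t,\cF)$ is constant near each $s\in[0,1]$. Apply (S1) to the path $\sigma_{B_t,\rho_{B_t}H}$, where $H$ is ample with $H^2=1$. For $t$ near $s$, it says that $\bX_t$ is the open substack of $\bX_s$ consisting of the objects $E$ such that
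\begin{equation}\label{side}
(t-s)\,\lambda(A)\ge0\quad\text{for all subobjects }A\subset E\text{ in }\cP_s .
\end{equation}
If $s$ is irrational, then $R_s(A)=0$ implies $\lambda(A)=0$, and so $\bX_t=\bX_s$.

Let $s$ be rational and $t\ne s$. Since the Euler pairing on $N(S)$ is nondegenerate, there is a perfect complex $W$ on $S$ such that $\chi(W\otimes-)$ is a positive multiple of $\lambda$. Let $\cE$ be the universal complex and $p:S\times\bX_s\to\bX_s$ be the projection. The weight of $\det Rp_*(W\otimes\cE)$ at a graded object $\bigoplus_iE_i$ is a fixed nonzero multiple of $\sum_ii\,\lambda(E_i)$. If the $E_i$ are the graded pieces of a filtration $E_{\ge i}$, this sum equals $\sum_i\lambda(E_{\ge i})$, because $\lambda(v)=0$. Hence \eqref{side} is semistability with respect to this line bundle or its dual. For a norm on graded points, we take the square root of $\sum_ii^2\,H'\cdot\ch_1^{B_s}(E_i)$, with $H'$ an ample divisor. Theorem \ref{HL} gives
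\begin{equation}\label{jump}
\chi(\bX_s,\cF)-\chi(\bX_t,\cF)=\sum_\alpha\chi(\bZ_\alpha,\cF_\alpha).
\end{equation}

Let $\bZ$ be a connected component of some $\bZ_\alpha$. It parametrizes graded objects $\bigoplus_iE_i$ of $\cP_s$ whose pieces have fixed classes. Its obstruction space at such a point is
\begin{equation}\label{obZ}
\ker\Big(\sum_i\tr:\bigoplus_i\Ext^2(E_i,E_i)\lra H^2(\sO_S)\Big).
\end{equation}
As $r\ne0$, there is an index $b$ with $\rk E_b\ne0$. We have $\sum_i\lambda(E_i)=0$, while $\sum_ii\,\lambda(E_i)\ne0$ by Theorem \ref{HL} (2). So $\lambda(E_i)\ne0$ for at least two indices, and we can choose $a\ne b$ with $\lambda(E_a)\ne0$. Then $E_a$ is not a sheaf supported on $\bigcup_jC_j$.

By Lemma \ref{zero}, there is an $x\in\Ext^2(E_a,E_a)$ with $\theta(\tr x)\ne0$. Since $\rk E_b\ne0$, there is a $y\in\Ext^2(E_b,E_b)$ with $\tr y=-\tr x$. Thus $x+y$ lies in \eqref{obZ}, and the morphism
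\[
\bZ\lra\bPic,\qquad\bigoplus_iE_i\longmapsto\det E_a
\]
sends it to $\tr x$. By Lemma \ref{vanish}, the right side of \eqref{jump} is zero. Hence $\chi(\bX_t,\cF)$ is locally constant on $[0,1]$, and the theorem follows.
\end{proof}

\section{Virtual signed Euler characteristic}\label{sec6}

In this section, we apply Theorem \ref{wall} to the deformation invariant version of the virtual signed Euler characteristic in \cite{JiTh}. We keep the notation of \S\ref{S5.1}.

Let $d=\chi(\sO_S)-\chi(v,v)$. Let $\Omega\virt$ be the perfect complex, on the locus of class $v$ in $\bM$, whose fiber at $E$ is $(R\Hom(E,E)_0[1])^\vee$. We put
\begin{equation}\label{e1}
e_1(\bX_B)=(-1)^d\sum_{k=0}^d(-1)^k\chi\big(\bX_B,\Lambda^k\Omega\virt\big).
\end{equation}
When there are no strictly semistable objects, this is $(-1)^d$ times the virtual Euler characteristic of Fantechi-G\"ottsche \cite{FaGo}. By Theorem \ref{wall}, it depends only on the numbers $B\cdot C_j$.

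\begin{theo}\label{appl}
Let $S$ be of general type, and suppose that $|K|$ contains an irreducible divisor. Let $H$ be an ample divisor, and let $\bX_H^{G}$ be the derived stack of $H$-Gieseker semistable sheaves of class $v$, with determinant fixed as in \S\ref{S5.1}. There is a constant $b_0$ such that the following hold for all rational $B\in U(v)$ with $B\cdot K<b_0$.
\begin{enumerate}
\item For every perfect complex $\cF$ on $\bM$, we have $\chi(\bX_B,\cF)=\chi(\bX_H^{G},\cF)$.
\item If $L=\sO_S$ and $v$ is the class of an ideal sheaf of colength $n$, then $e_1(\bX_B)$ is the coefficient of $q^n$ in
\[
\prod_{k\ge1}(1-q^k)^{-e(S)},
\]
where $e(S)$ is the topological Euler characteristic. In particular, $\bX_B$ is nonempty.
\end{enumerate}
\end{theo}

\begin{proof}
Consider the stability conditions in (S3). As $s\to\infty$, their centers \eqref{conv} for the class $v$ have the form $K/2-tH$, with $t$ depending continuously on $s$ and tending to $\infty$. So there is a $t_0$ such that $K/2-tH\in U(v)$ and $\bX_{K/2-tH}=\bX_H^{G}$ for all $t>t_0$. Put $b_0=(K/2-t_0H)\cdot K$.

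Let $B\cdot K<b_0$. Since $H\cdot K>0$, there is a rational $t>t_0$ with $(K/2-tH)\cdot K=B\cdot K$. Now (1) follows from Theorem \ref{wall}, applied to a $2$-form with irreducible zero divisor.

In (2), $\bX_H^{G}$ is the product of $B\mathbb{G}_m$ with the Hilbert scheme $S^{[n]}$, which is smooth of the expected dimension $d=2n$. So $\Omega\virt$ restricts to the cotangent bundle of $S^{[n]}$. By (1) and \eqref{e1}, $e_1(\bX_B)$ is the topological Euler characteristic of $S^{[n]}$, which is given by G\"ottsche's formula \cite{Gott}. It is positive because $e(S)>0$ for a surface of general type, and so $\bX_B\ne\emptyset$.
\end{proof}

When the Picard number of $S$ is at least two, each nonempty slice $B\cdot K=\mathrm{const}$ of $U(v)$ contains centers whose radius is arbitrarily close to the threshold. So Theorem \ref{appl} is not confined to large volume. Stable objects below the threshold remain outside the reach of our method.

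\begin{ques}
When $4\omega^2<\vol(S)$, is there a modification of $M_{\sigma_{B,\omega}}(v)$ along the locus $\Ext^3(E,E)\ne0$ which carries a deformation invariant virtual cycle?
\end{ques}

\end{document}
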